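\documentclass[10pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\DG}{\mathrm{D}^G}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\FM}{\mathsf{FM}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\ke}{\mathcal{E}}
\newcommand{\kp}{\mathcal{P}}
\newcommand{\kq}{\mathcal{Q}}
\newcommand{\infl}{\mathit{inf}}
\newcommand{\forg}{\mathit{for}}
\newcommand{\isom}{\xrightarrow{\sim}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\begin{center}
\textbf{\Large A short proof of Ploog's theorem\\[0.5ex]
on equivariant autoequivalences}
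\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}{\small\scshape Abstract}
For a finite group $G$ acting on a smooth projective variety $X$, two exact
sequences of Ploog connect the invariant autoequivalences of $\Db(X)$ with
the autoequivalences of $\DG(X)$. We give a short proof, in which the left
ends of both sequences come from one elementary lemma about the images of
points and of the structure sheaf. We also determine how the first sequence
changes when the action is not faithful.
\end{quote}

\section{Introduction and Setup}

An autoequivalence that commutes with a group action may fail to descend to
the quotient, or may descend in several ways. For finite groups, Ploog
\cite[Theorem 6]{ploog} describes this by two exact sequences, restated as
Theorem \ref{main} below. His proof convolves $G\times G$-linearised kernels,
constructs inverses by duality, and relies on Kawamata's theorem
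\cite{kawamata} about kernels on stacks. Ploog and Sosna \cite{ps} later
gave a direct formula for the induced functors, which Krug and Sosna
\cite{ks} developed further. Chen, Chen and Ruan \cite[\S9]{ccr} proved a
version of the second sequence for linear categories, and graded rings have
a similar theory \cite{bdr}.

We keep the direct formula and Ploog's obstruction class. The new step is
Lemma \ref{tests}, which yields the left ends of both sequences from
Nakayama's lemma and the fact that finite morphisms are affine. It replaces
Kawamata's theorem, the decomposition of inflated kernels, and the
classification of the linearisations of a simple object. Inverses then come
out of the second sequence, so duality is not needed either.

Varieties are integral and defined over $\IC$, points are closed, and
functors between derived categories are derived. For a triangulated
category, $\Aut$ denotes the group of isomorphism classes of $\IC$-linear
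exact autoequivalences. Throughout, $X$ is a smooth projective variety with
an action of a finite group $G$. Beyond the usual calculus of derived
functors we quote two results, neither of which involves a group action.
\begin{itemize}
\item[(O)] Every element of $\Aut(\Db(X))$ is a Fourier-Mukai transform
$\FM_P$, and its kernel $P\in\Db(X\times X)$ is unique up to isomorphism
\cite[Theorem 2.2]{orlov}.
\item[(BS)] Idempotents split in the bounded derived category of an abelian
category \cite[Corollary 2.10]{bs}.
\end{itemize}

\subsection{Linearisations and inflation}

Let $Y$ be a smooth projective $G$-variety. We write $\Coh^G(Y)$ for the
category of coherent sheaves $E$ equipped with isomorphisms
$\lambda_g:E\isom g^*E$ such that
$\lambda_{gh}=h^*\lambda_g\circ\lambda_h$, and put
$\DG(Y):=\Db(\Coh^G(Y))$. Objects of $\DG(Y)$ are denoted by $\ke,\kp,\kq$,
and their underlying objects in $\Db(Y)$ by $E,P,Q$. The structure sheaf of
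a $G$-stable subscheme carries its natural linearisation. A character
$\chi\in\hat G:=\Hom(G,\IC^*)$ acts by $\ke\mapsto\chi\otimes\ke$. The
inflation functor $\Inf:\Db(Y)\to\DG(Y)$ sends $E$ to
$\bigoplus_{k\in G}k^*E$, linearised by permuting the summands.

\subsection{Equivariant Fourier-Mukai transforms}

Let $G$ act diagonally on the powers of $X$, so that all projections are
equivariant. For $\kp,\kq\in\DG(X\times X)$ and $\ke\in\DG(X)$, set
\[ \FM^G_\kp(\ke):=p_{2*}(\kp\otimes p_1^*\ke),\qquad
   \kq\star\kp:=p_{13*}(p_{12}^*\kp\otimes p_{23}^*\kq). \]
The underlying objects are the ordinary transform $\FM_P(E)$ and the
ordinary convolution $Q\star P$. Flat base change and the projection formula
hold equivariantly. So, exactly as for the trivial group, $\star$ is
associative with unit $\ko_\Delta$, and
\begin{equation}\label{compose}
  \FM^G_{\kq\star\kp}\cong\FM^G_\kq\circ\FM^G_\kp,\qquad
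  \FM^G_{\ko_\Delta}\cong\id .
\end{equation}

In \cite{ploog}, the functor attached to $\kp$ is defined by taking
$G\times1$-invariants in $p_{2*}(\widetilde\kp\otimes p_1^*\ke)$, where
$\widetilde\kp=\bigoplus_g(g,1)^*P$ is the inflation of $\kp$ from the
diagonal subgroup to $G\times G$. This gives the same functor
\cite[Proposition 2.1]{ps}. Indeed, $G\times1$ permutes the summands simply
transitively, so the projection to the summand $g=1$ maps the invariants
isomorphically onto $\FM^G_\kp(\ke)$. This projection is natural in $\ke$
and commutes with the diagonal subgroup, and on the invariants $(g,g)$ acts
as $(1,g)$ does.

For $f\in\Aut(X)$ let $\Gamma_f:=\{(f(x),x)\}\subset X\times X$. This graph
is $G$-stable if and only if $f$ commutes with the action of $G$. For such
automorphisms,
\begin{equation}\label{graphs}
  \FM^G_{\chi\otimes\ko_{\Gamma_f}}\cong\chi\otimes f^*,\qquad
  (\chi\otimes\ko_{\Gamma_f})\star(\chi'\otimes\ko_{\Gamma_{f'}})
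     \cong\chi\chi'\otimes\ko_{\Gamma_{f'f}} .
\end{equation}

\subsection{The obstruction class}

Let $E\in\Db(Y)$ be simple and invariant, meaning that $\End(E)=\IC$ and
$g^*E\cong E$ for all $g\in G$. In the manner of Mumford's theta groups
\cite[\S23]{mumford}, the pairs $(g,\varphi)$ with $g\in G$ and
$\varphi:E\isom g^*E$ form a group $\Theta_E$ under
$(g,\varphi)(h,\psi):=(gh,h^*\varphi\circ\psi)$. It is a central extension
\[ 1\to\IC^*\to\Theta_E\to G\to1 . \]
Let $[E]\in\HH^2(G,\IC^*)$ be its class, represented by the scalars
$\sigma(gh)\sigma(h)^{-1}\sigma(g)^{-1}$ for any set-theoretic section
$\sigma$. This is the class defined in \cite[Lemma 1]{ploog}. The following
proof is a form of the averaging argument in \cite{chen,elagin}.

\begin{lemma}\label{lift}
A simple invariant object $E\in\Db(Y)$ underlies an object of $\DG(Y)$ if
and only if $[E]=0$.
\end{lemma}

\begin{proof}
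A linearisation gives a splitting $g\mapsto(g,\lambda_g)$ of $\Theta_E$.
Conversely, suppose that such a splitting is given. Renumbering the summands
gives natural isomorphisms $\Inf(g^*E)\cong\Inf(E)$, compatible with
products in $G$. Composing them with $\Inf(\lambda_g)$, we obtain an action
of $G$ on the object $\Inf(E)$ of $\DG(Y)$. The average of this action is an
idempotent, which has an image $\ke\in\DG(Y)$ by (BS).

On underlying objects, $g$ maps the summand $k^*E$ to $(gk)^*E$ by
$k^*\lambda_g=\lambda_{gk}\circ\lambda_k^{-1}$. After identifying each
$k^*E$ with $E$ through $\lambda_k$, this is the regular permutation action
on $\bigoplus_{k\in G}E$. Hence the object underlying $\ke$ is $E$.
\end{proof}

\section{Groups of autoequivalences}

Let $\Aut(\Db(X))^G$ be the group of autoequivalences that commute with
every $g^*$ up to isomorphism. Since
$\FM_{(g,g)^*P}\cong g^*\circ\FM_P\circ(g^{-1})^*$, it consists by (O) of
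the autoequivalences with invariant kernel.

\begin{lemma}\label{additive}
The kernel $P$ of an autoequivalence is simple, and $\FM_P\mapsto[P]$ is a
homomorphism $\Aut(\Db(X))^G\to\HH^2(G,\IC^*)$.
\end{lemma}

\begin{proof}
By (O), $P$ has a two-sided inverse for $\star$. Thus $P\star-$ is an
autoequivalence of $\Db(X\times X)$, and it sends the simple object
$\ko_\Delta$ to $P$.

Convolution is a bilinear functor and commutes with the diagonal action of
$G$. So, for invariant kernels $P,Q$ of autoequivalences,
\[ \Theta_Q\times_G\Theta_P\to\Theta_{Q\star P},\qquad
   \bigl((g,\psi),(g,\varphi)\bigr)\mapsto(g,\psi\star\varphi) \]
is a homomorphism over $G$ which restricts to multiplication
$\IC^*\times\IC^*\to\IC^*$. This says that $\Theta_{Q\star P}$ is the Baer
sum of $\Theta_Q$ and $\Theta_P$.
\end{proof}

Write $\bar G$ for the image of $G$ in $\Aut(X)$, and $Z(\,\cdot\,)$ for the
centre of a group. The next lemma is related to the familiar description of
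equivalences that send points to points \cite[Corollary 5.23]{huybrechts}.
It does not assume that $\FM_P$ is an equivalence, and hypothesis (b) allows
a direct proof that keeps track of the linearisation.

\begin{lemma}\label{tests}
Let $\kp\in\DG(X\times X)$ and suppose that
\begin{itemize}
\item[(a)] $\FM_P(k(x))$ is supported in the orbit $Gx$, for every $x\in X$;
\item[(b)] $\FM_P(\ko_X)\cong\ko_X$ in $\Db(X)$.
\end{itemize}
Then $\kp\cong\chi\otimes\ko_{\Gamma_f}$ for some $\chi\in\hat G$ and
$f\in Z(\bar G)$.
\end{lemma}

\begin{proof}
The object $\FM_P(k(x))$ is the derived restriction of $P$ to
$\{x\}\times X$. By (a) and Nakayama's lemma, $P$ is therefore supported on
$W:=\bigcup_{g\in G}\Gamma_g$. As $W$ is finite over the second factor,
$p_{2*}$ is exact and faithful on coherent sheaves with support in $W$, and
has no higher direct images there. Since (b) says $p_{2*}P\cong\ko_X$, it
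follows that $\kp$ is a sheaf.

Its global sections form a line, on which $G$ acts by a character $\chi$.
Twisting $\kp$ by $\chi^{-1}$, we may assume $\chi=1$. A non-zero section is
then an equivariant map $\ko_{X\times X}\to\kp$. Its image is $\ko_T$ for a
$G$-stable closed subscheme $T$ with support in $W$. The composite
\[ \ko_X\longrightarrow p_{2*}\ko_T\lhook\joinrel\longrightarrow
   p_{2*}P\cong\ko_X \]
is a non-zero constant, so both arrows are isomorphisms. The second gives
$\kp=\ko_T$, and the first says that the finite morphism $p_2:T\to X$ is an
isomorphism. Thus $T$ is an integral subscheme of $W$ of dimension $\dim X$,
so $T=\Gamma_f$ for some $f\in\bar G$. Finally, $f$ is central because $T$
is $G$-stable.
\end{proof}

Let $\Aut^{G_\Delta}(\Db(X))$ be the set of isomorphism classes of
$\kp\in\DG(X\times X)$ for which $\FM_P$ is an equivalence. It is a monoid
under $\star$, and we consider the two multiplicative maps
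\[ \infl(\kp):=\FM^G_\kp,\qquad\forg(\kp):=\FM_P . \]

\begin{theorem}[Ploog]\label{main}
The monoid $\Aut^{G_\Delta}(\Db(X))$ is a group, and $\infl$ is a
homomorphism from it to $\Aut(\DG(X))$.
\begin{itemize}
\item[(1)] If $G$ acts faithfully, then $z\mapsto\ko_{\Gamma_z}$ gives an
exact sequence
\[ 1\to Z(G)\to\Aut^{G_\Delta}(\Db(X))\xrightarrow{\ \infl\ }\Aut(\DG(X)). \]
\item[(2)] For any action, $\chi\mapsto\chi\otimes\ko_\Delta$ and
$\FM_P\mapsto[P]$ give an exact sequence
\[ 1\to\hat G\to\Aut^{G_\Delta}(\Db(X))\xrightarrow{\ \forg\ }
   \Aut(\Db(X))^G\to\HH^2(G,\IC^*), \]
where $\hat G=\HH^1(G,\IC^*)$ is isomorphic to the abelianisation of $G$.
\end{itemize}
\end{theorem}

Faithfulness is tacit in \cite{ploog}. Without it, (1) is false, and Section
\ref{nonfaithful} gives the correct statement for an arbitrary action.

\begin{proof}
(2) By Lemmas \ref{lift} and \ref{additive}, the image of $\forg$ is the
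subgroup on which $[P]$ vanishes. If $\forg(\kp)=\id$, then Lemma
\ref{tests} gives $\kp\cong\chi\otimes\ko_{\Gamma_f}$, and $f=\id$ because
$f^*$ fixes every $k(x)$. Conversely, $\forg(\chi\otimes\ko_\Delta)=\id$ for
all $\chi$. The map $\chi\mapsto\chi\otimes\ko_\Delta$ is multiplicative by
\eqref{graphs}, and injective because global sections recover $\chi$.

This also supplies inverses. Given $\kp$, choose $\kq$ with
$\forg(\kq)=\forg(\kp)^{-1}$, which is possible since the image of $\forg$
is a group. Then $\kq\star\kp\cong\chi\otimes\ko_\Delta$ for some $\chi$, so
$\chi^{-1}\otimes\kq$ is a left inverse of $\kp$. A monoid in which every
element has a left inverse is a group. By \eqref{compose}, each $\FM^G_\kp$
is now an autoequivalence and $\infl$ is a homomorphism.

(1) Suppose that $\infl(\kp)=\id$. Then $\FM_P$ fixes $\ko_X$ and the
structure sheaf of each orbit $Gx$, of which $k(x)$ is a direct summand. So
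Lemma \ref{tests} again gives $\kp\cong\chi\otimes\ko_{\Gamma_f}$. By
\eqref{graphs} we have $\ko_X\cong\FM^G_\kp(\ko_X)\cong\chi\otimes\ko_X$ in
$\DG(X)$, and global sections show that $\chi=1$. Hence, for any action,
\begin{equation}\label{bound}
  \ker(\infl)\subset\{\ko_{\Gamma_f} : f\in Z(\bar G)\}\cong Z(\bar G).
\end{equation}
Conversely, let $z\in Z(G)$. For $(E,\lambda)\in\Coh^G(X)$, the natural
isomorphism $\lambda_z:E\isom z^*E$ is equivariant, since
\[ z^*\lambda_g\circ\lambda_z=\lambda_{gz}=\lambda_{zg}
   =g^*\lambda_z\circ\lambda_g . \]
Thus $\infl(\ko_{\Gamma_z})=z^*\cong\id$. For a faithful action $G=\bar G$,
so \eqref{bound} is an equality.
\end{proof}

\section{Application to non-faithful actions}\label{nonfaithful}

If $G$ acts trivially, then \eqref{bound} shows that $\infl$ is injective,
whatever the centre of $G$ may be. In general, let $N$ be the kernel of the
action, and regard the elements of $\bar G=G/N$ as cosets in $G$.

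\begin{proposition}
Under \eqref{bound}, $\ker(\infl)$ is the group of those $f\in Z(\bar G)$
for which the group algebra $\IC[G]$ has a central unit supported on the
coset $f$.
\end{proposition}

\begin{proof}
We have to decide when $f^*\cong\id$ on $\DG(X)$. If
$u=\sum_{g\in f}u_g\,g$ is a central unit, then
$\sum u_g\lambda_g:E\to f^*E$ is natural in $(E,\lambda)$, and it is
equivariant by the computation above. Its inverse is built in the same way
from $u^{-1}$, which is supported on the coset $f^{-1}$.

Conversely, let $\alpha:\id\isom f^*$. Since $\HH^0(f^*E)=\HH^0(E)$, it
induces a natural $G$-linear automorphism of $\HH^0(E)$ for every linearised
sheaf $E$. For $E=\ko_X\otimes\IC[G]$ this automorphism commutes with left
multiplications and, by naturality, with right multiplications. It is
therefore multiplication by a central unit $u$.

Choose a point $x$ whose stabiliser is $N$. The equivariant quotient
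$S:=\bigoplus_g k(gx)\otimes g$ of $\ko_X\otimes\IC[G]$ has the same global
sections, so $\alpha$ acts on $\HH^0(S)=\IC[G]$ by $u$ as well. The section
$1$ is supported at $x$. Its image is a section of $f^*S$ supported at $x$,
that is, a section of $S$ supported at $f(x)$. Hence $u$ is supported on the
coset $f$.
\end{proof}

\end{document}
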